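\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\newtheorem{rem}[prop]{\it Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Spec}{\mathrm{Spec}}
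\newcommand{\lct}{\mathrm{lct}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hvol}{\widehat{\vol}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title{Bertini theorems for volumes of klt singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the adjunction inequality for local volumes. More precisely, the volume density of a general hypersurface section of a klt singularity is bounded on both sides by densities of the ambient singularity twisted by an ideal, and the two exponents differ by three in every dimension. We also show that replacing the $d$-th power of an ideal by a general element does not change the local volume when the coefficient is at most $1-\frac1d$, and that this constant is optimal. Both results come from differentiating the general equation with respect to its coefficients, and studying the vector fields that this produces on the stable degeneration.
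\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local volume $\hvol(x,X,\Delta)$ of a klt singularity was introduced in \cite{Li18}. It is positive, and one can view it as a measure of how far the singularity is from being non-klt. So for each operation which preserves the klt condition, there is a question of what it does to the volume. For quotients by finite groups the answer is the degree formula of \cite{XZ21}, and for deformations it is the semicontinuity theorem of \cite{BL21}.

For hypersurface sections, only one direction has been available. Write
\[
\Theta(x,X,\Delta):=\frac{\hvol(x,X,\Delta)}{n^n},\qquad n=\dim X,
\]
for the volume density. Liu and Zhuang proved in \cite{LZ21} that
\[
\Theta(x,H,\Delta|_H)\le \Theta(x,X,\Delta)
\]
for every normal Cartier divisor $H$ through $x$ which is not a component of $\Delta$. This is the quantitative form of inversion of adjunction. In the other direction we have Bertini's theorem in the form \cite[Theorem 4.8]{Kol97}: if $(X,\Delta,\fa)$ is klt, then so is the divisor $H$ defined by a general element of the ideal $\fa$. It says nothing about the size of $\Theta(x,H,\Delta|_H)$. The difficulty is that the valuation computing the volume of $H$ depends on $H$. When it is extended to $X$, functions of high order on $H$ need not lift to functions of high order on $X$, and the control of the volume is lost.

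\bigskip

In this note we prove the missing lower bound. We denote by $\Theta(x,X,\Delta,\fa^\lambda)$ the density defined using the log discrepancy $A_{X,\Delta}(v)-\lambda v(\fa)$; it is zero if $(X,\Delta,\fa^\lambda)$ is not klt.

\begin{thm}\label{t-section}
Let $x\in(X,\Delta)$ be a klt singularity, $\fa=(\ell_1,\dots,\ell_N)\subset\fm_x$ a nonzero ideal, and $d\ge1$ an integer such that $(X,\Delta,\fa^d)$ is klt. Let $H=(F(\ell_1,\dots,\ell_N)=0)$, where $F$ is a general form of degree $d$. Then
\begin{equation}\label{e-main}
d\cdot\Theta(x,X,\Delta,\fa^{d+2})\le\Theta(x,H,\Delta|_H)\le d\cdot\Theta(x,X,\Delta,\fa^{d-1}).
\end{equation}
Moreover, for any fixed rational number $\lambda\ge1$ and general $F$,
\begin{equation}\label{e-twisted}
d\cdot\Theta(x,X,\Delta,\fa^{\lambda+d+1})\le\Theta(x,H,\Delta|_H,\fa^\lambda)\le d\cdot\Theta(x,X,\Delta,\fa^{\lambda+d-1}).
\end{equation}
\end{thm}

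The upper bound in \eqref{e-main} is a direct consequence of \cite{LZ21}, and its exponent is optimal. The lower bounds are the new content. Note that the dimension does not appear in them. We have not determined the best exponent on the left of \eqref{e-main}: it lies between $d$ and $d+2$ (see Example \ref{x-exponent}).

The inequality \eqref{e-twisted} can be iterated, and this gives the following explicit estimate.

\begin{cor}\label{c-ci}
Let $x\in(X,\Delta)$ be an $n$-dimensional klt singularity, $\fa=(\ell_1,\dots,\ell_N)\subset\fm_x$ a nonzero ideal and $\tau=\lct(X,\Delta;\fa)$. Let $Y\subset X$ be cut out by general forms in $\ell_1,\dots,\ell_N$ of degrees $d_1,\dots,d_q\ge1$. If $\mu:=1+\sum_i(d_i+1)<\tau$, then
\[
\Theta(x,Y,\Delta|_Y)\ge d_1\cdots d_q\Big(1-\frac{\mu}{\tau}\Big)^n\,\Theta(x,X,\Delta).
\]
\end{cor}

For instance, if $\tau=\lct(X,\Delta;\fm_x)>3$, then a general hyperplane section through $x$ keeps at least the fraction $(1-3/\tau)^n$ of the density.

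\bigskip

The proof of Theorem \ref{t-section} uses a second result, in which the general divisor is put in the boundary with coefficient less than one. Here the answer is exact.

\begin{thm}\label{t-boundary}
Let $x\in(X,\Delta)$ be a klt singularity, $\Lambda\subset\fm_x$ a nonzero finite dimensional vector space, and $\fb$ the ideal it generates. Fix $d\ge2$. Assume $\Lambda$ contains powers $\ell_1^{d_1},\dots,\ell_N^{d_N}$ with all $d_i\ge d$, such that $\fb$ is integral over $(\ell_1^{d_1},\dots,\ell_N^{d_N})$. Let $c$ be a rational number such that
\[
0<c\le1-\frac1d
\]
and $(X,\Delta,\fb^c)$ is klt. Then for general $f\in\Lambda$,
\[
\hvol(x,X,\Delta+c\,\dv(f))=\hvol(x,X,\Delta,\fb^c).
\]
The two sides have the same minimizer, which is unique up to scaling. In particular, it does not depend on $f$.
\end{thm}

The basic example is $\fb=\fa^d$. The corresponding statement for the klt condition holds for all $c<1$. For volumes, $1-\frac1d$ cannot be replaced by any larger constant, even when $X$ is smooth (see Example \ref{x-sharp}).

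Theorem \ref{t-boundary} also computes volumes of singularities without boundary. The second part of the following corollary confirms, for a class of hypersurfaces in all dimensions, the prediction in \cite[Conjecture 7.1]{Li18} that the minimizer of a Newton non-degenerate singularity is induced by weights on the ambient space.

\begin{cor}\label{c-cover}
Let $k\ge 2$ be an integer.
\begin{enumerate}
\item In Theorem \ref{t-boundary}, take $c=1-\frac1k$ with $k\le d$. Let $\pi\colon Y=(z^k=f)\to X$ be the cyclic cover and $y$ the point over $x$. Then
\[
\hvol(y,Y,\pi^*\Delta)=k\cdot\hvol(x,X,\Delta,\fb^{1-1/k}).
\]
\item Let $f\in\bC[x_1,\dots,x_n]$ be a general linear combination of a fixed finite set of nonconstant monomials, with Newton polyhedron $P$. Assume that each vertex of $P$ is divisible by some integer $\ge k$, and that $\frac{k}{k-1}(1,\dots,1)$ is in the interior of $P$. Put $h_P(\xi)=\min_{p\in P}\langle p,\xi\rangle$. Then $Y=(z^k=f)$ satisfies
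\[
\hvol(0,Y)=k\cdot\min_{\xi\in\bR^n_{>0}}\frac{\big(\xi_1+\dots+\xi_n-(1-\frac1k)h_P(\xi)\big)^n}{\xi_1\cdots\xi_n},
\]
and its minimizer is induced by the weights $(\xi,h_P(\xi)/k)$ on $\bA^{n+1}$ for the minimizing $\xi$.
\end{enumerate}
\end{cor}

\begin{rem}
The closest earlier result to Theorem \ref{t-boundary} that we know is global: by \cite[Theorem 5.4]{LXZ22}, a K-unstable Fano variety $V$ becomes K-semistable after adding $\frac{1-\delta(V)}{m}D$, where $D\in|-mK_V|$ is general and $m$ is sufficiently large and divisible. There the coefficient is small and $m$ is not explicit. A different comparison of local volumes, between a non-closed point and a general point of its closure, is studied in \cite{Kim26}.

Several ideas below are borrowed. Differentiating a canonical destabilizing object with respect to the parameters of a general hypersurface is the method of the Grauert--M\"ulich theorem and of \cite{Fle84}. The vector fields \eqref{e-slanted} are modelled on those used on the universal hypersurface in \cite{Cle86,Voi96,Siu04}. Lemma \ref{l-midpoint} refines the argument for the uniqueness of the minimizer in \cite{XZ21,BLQ24}.
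\end{rem}

\subsection{Outline of the proof}
Let $v$ be the minimizer of $(X,\Delta+c\,\dv(f))$. By constructibility, we may assume the coefficients of $f$ are algebraically independent over a field of definition of everything else. Differentiation with respect to one coefficient is then a derivation $\partial$ of $\cO_{X,x}$, not $\bC$-linear, with $\partial f=\ell^d$. If $v(f)$ is larger than expected, $\partial$ induces a vector field $V$ of negative weight on the stable degeneration $X_0=\Spec\,\gr_v\cO_{X,x}$.

The automorphism $\exp(V)$ moves the minimizer of $X_0$. This is not yet a contradiction, because it also moves the boundary. We therefore compare the minimizer with the midpoint between it and its translate. The motion of the boundary costs some log discrepancy, but the fact that $\partial f$ is a $d$-th power gives some back. For $c\le1-\frac1d$ the gain covers the cost (Proposition \ref{p-power}), and Theorem \ref{t-boundary} follows.

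For Theorem \ref{t-section} we let $c$ increase to $1$. If $v(f)>(d+1)v(\fa)$, we show that the vector fields attached to the different coefficients are all multiples of one rational vector field, which acts as $\partial/\partial f$. The twist by $\fa^\lambda$ with $\lambda\ge1$ prevents it from having poles. Then $X_0$ splits off an affine line, and the volume of $H$ can be read off (Proposition \ref{p-dichotomy}). A continuity argument in $c$ completes the proof.

\bigskip

\noindent{\bf Notation and Conventions:} We work over $\bC$ and use the terminology of \cite{KM98}. A singularity $x\in(X,\Delta)$ is the germ at a closed point of a normal variety with an effective $\bQ$-divisor such that $K_X+\Delta$ is $\bQ$-Cartier. We write $(R,\fm)$ for its local ring, and $\Val^*_{X,x}$ for the set of real valuations centered at $x$ with finite log discrepancy $A_{X,\Delta}(v)$. The ideals $\{v\ge\mu\}$ and $\{v>\mu\}$ of $R$ are denoted by $\fa_\mu(v)$ and $\fa_{>\mu}(v)$. An ideal and its restriction to a subvariety are given the same name. `General' means in a dense Zariski open set.

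\section{Volumes and minimizers}

\subsection{Volumes with an ideal}
For $v\in\Val^*_{X,x}$, the volume $\vol(v)$ is the limit of $n!\,\dim_\bC(R/\fa_m(v))/m^n$.

\begin{defn}
Let $\fa\subset R$ be a nonzero ideal and $\lambda\ge0$. If $(X,\Delta,\fa^\lambda)$ is klt, we set
\[
\hvol(x,X,\Delta,\fa^\lambda)=\inf_{v\in\Val^*_{X,x}}\big(A_{X,\Delta}(v)-\lambda v(\fa)\big)^n\vol(v).
\]
Otherwise we set it to be $0$. A valuation attaining the infimum is a \emph{minimizer}. We put $\Theta=\hvol/n^n$, and we omit $\fa^\lambda$ when $\lambda=0$.
\end{defn}

If $0\neq f\in\fb$, then $v(f)\ge v(\fb)$ for all $v$. Hence
\begin{equation}\label{e-easy}
\hvol(x,X,\Delta+c\,\dv(f))\le\hvol(x,X,\Delta,\fb^c).
\end{equation}

We recall the qualitative Bertini theorem \cite[Theorem 4.8]{Kol97}. Let $f$ be a general linear combination of generators of $\fb\subset\fm$. On a log resolution of $(X,\Delta,\fb)$, the moving part of $\dv(f)$ is smooth and transverse to all strata. So if $c<1$ and $(X,\Delta,\fb^c)$ is klt, then $(X,\Delta+c\,\dv(f))$ is klt. If $(X,\Delta,\fb)$ is klt and $H=\dv(f)$, then $(X,\Delta+H)$ is plt, so $H$ is normal and $(H,\Delta|_H)$ is klt. The same holds for several ideals at once.

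We will use the following two results.

\begin{thm}[{\cite[Theorem 1]{BL21}, \cite[Theorem 1.3]{Xu20}}]\label{t-family}
In a $\bQ$-Gorenstein flat family of klt singularities over a smooth variety, the local volume is lower semicontinuous and constructible.
\end{thm}

\begin{thm}[{\cite[Section 4]{LZ21}}]\label{t-LZ}
Let $x\in(X,\Gamma+cH)$ be a klt singularity, where $H$ is a normal Cartier divisor through $x$ which is not a component of $\Gamma$. Then
\[
\Theta(x,X,\Gamma+cH)\ge(1-c)\,\Theta(x,H,\Gamma|_H).
\]
Equality holds if $(X,\Gamma+cH)$ is the product $(H,\Gamma|_H)\times(\bA^1,c\{0\})$.
\end{thm}

\subsection{The stable degeneration}
For $v\in\Val^*_{X,x}$, let
\[
S=\gr_vR=\bigoplus_{\mu\ge0}S_\mu,\qquad S_\mu=\fa_\mu(v)/\fa_{>\mu}(v).
\]
We write $\bar g\in S_{v(g)}$ for the initial form of $g\in R\setminus\{0\}$, and $S_+=\bigoplus_{\mu>0}S_\mu$. The \emph{weight valuation} $w$ sends an element of $S$ to the lowest degree of a nonzero homogeneous component.

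When $S$ is finitely generated, we put $X_0=\Spec\,S$ and let $o$ be the point defined by $S_+$. A prime divisor on $X$ degenerates to the divisorial cycle of its initial ideal. We extend this linearly and write $\Gamma\mapsto\Gamma_0$. In particular $\dv(g)$ degenerates to $\dv(\bar g)$.

\begin{thm}[\cite{Blu18,LX18,Xu20,XZ21,XZ25}]\label{t-SDC}
A klt singularity $x\in(X,\Gamma)$ has a minimizer $v$, which is unique up to scaling. It is quasi-monomial, and $S=\gr_vR$ is a finitely generated normal domain. The singularity $o\in(X_0,\Gamma_0)$ is klt, its minimizer is the weight valuation, and $\hvol(o,X_0,\Gamma_0)=\hvol(x,X,\Gamma)$.
\end{thm}

\begin{rem}\label{r-family}
This degeneration takes place in a one-parameter family. A divisorial valuation which is sufficiently close to $v$, in the smallest rational cone of quasi-monomial valuations containing $v$, has the same graded ring and gives the same initial terms on any prescribed finite set of functions and ideals (see \cite[Section 2]{LX18}). Its extended Rees algebra defines a $\bQ$-Gorenstein flat family of singularities over $\bA^1$, with fiber $(X_0,\Gamma_0)$ over $0$ and $(X,\Gamma)$ elsewhere. A prescribed divisor $\dv(g)$ extends to a relative Cartier divisor with special fiber $\dv(\bar g)$.
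\end{rem}

\subsection{The midpoint of two valuations}
The case $g=1$, $\gamma=0$ of the next lemma is the argument behind the uniqueness in Theorem \ref{t-SDC} (see \cite[Theorem 3.11]{XZ21} and \cite{BLQ24}). We need the extra term $u_m(g)$.

\begin{lem}\label{l-midpoint}
Let $x\in(X,\Gamma)$ be an $n$-dimensional klt singularity. Let $w\ne w'$ be quasi-monomial valuations centered at $x$, with the same volume and the same log discrepancy $A$. Let $g\in R$ and $\gamma\ge0$ satisfy
\[
g\notin\fa_{>\gamma}(w)+\fa_{>\gamma}(w').
\]
Then there is a sequence of divisorial valuations $u_m\in\Val^*_{X,x}$ such that
\begin{enumerate}
\item $A_{X,\Gamma}(u_m)+u_m(g)\le2A+2\gamma$;
\item $\liminf_m u_m(p)\ge w(p)+w'(p)$ for every $p\in R$;
\item $\limsup_m\vol(u_m)<2^{-n}\vol(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $m\ge1$. Put $\fd_i=\fa_i(w)\cap\fa_{m-i}(w')$ for $0\le i\le m$, and $\fc_m=\sum_i\fd_i$. Let $t=2A+2\gamma$. The summation formula for multiplier ideals on $(X,\Gamma)$ (see \cite{Tak06} and \cite[Corollary 2]{JM08}) says that
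\[
\cJ(\fc_m^{t/m})=\sum_{t_0+\dots+t_m=t/m}\cJ(\fd_0^{t_0}\cdots\fd_m^{t_m}),
\]
where all $t_i\geq 0$. An element $p$ of the summand indexed by $(t_i)$ satisfies
\[
w(p)+A>\sum_i it_i,\qquad w'(p)+A>\sum_i(m-i)t_i.
\]
The two right hand sides add up to $t$, so one of them is at least $A+\gamma$. Thus each summand is contained in $\fa_{>\gamma}(w)$ or in $\fa_{>\gamma}(w')$, and therefore $g\notin\cJ(\fc_m^{t/m})$. So there is a divisorial valuation $u_m$ with
\[
A_{X,\Gamma}(u_m)+u_m(g)\le\frac tm\,u_m(\fc_m).
\]
The left hand side is positive and $\fc_m$ is $\fm$-primary, hence $u_m$ is centered at $x$. We rescale it so that $u_m(\fc_m)=m$. This gives (1).

For (2), we may assume $0\ne p\in\fm$. Let $\kappa=w(p)+w'(p)$ and $j=\lceil(m+2)/\kappa\rceil$. Then $\lfloor jw(p)\rfloor+\lfloor jw'(p)\rfloor\ge m$, so $p^j\in\fc_m$. Hence $u_m(p)\ge m/j$, which tends to $\kappa$.

For (3), the inclusions $\fc_m^j\subset\fa_{jm}(u_m)$ give $\vol(u_m)\le\mult(\fc_m)/m^n$, and the latter tends to $\mult(\fc_\bullet)$. For $s\in[0,1]$, let $E(s)$ be the multiplicity of the filtration
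\[
\lambda\longmapsto\sum_{(1-s)\mu+s\nu=\lambda}\fa_\mu(w)\cap\fa_\nu(w').
\]
For $s=\frac12$ and $\lambda=\frac m2$ this ideal lies between $\fc_m$ and $\fc_{m-1}$, so $E(\frac12)=2^n\mult(\fc_\bullet)$. By \cite[Theorem 1.1]{BLQ24}, the function $E^{-1/n}$ is concave, and it is linear only if the saturations of the two filtrations are proportional. Filtrations of quasi-monomial valuations are saturated (see \cite[Section 3]{BLQ24}), so linearity would force $w$ and $w'$ to be proportional. They are not, since they are distinct and have the same volume. Therefore $E(\frac12)<\vol(w)$.
\end{proof}

\section{General divisors}

This section contains the proofs of all the results in the introduction. We will repeatedly use the fact that if a derivation of a Noetherian $\bQ$-algebra preserves an ideal, then it preserves every minimal prime over it (see \cite{Sei67}).

\subsection{Vector fields of negative weight}\label{ss-fields}
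In this subsection and the next one, we fix a klt singularity $x\in(X,\Gamma+cD)$ of dimension $n$, where $\Gamma\ge0$, $c\in\bQ_{>0}$, and $D=\dv(f)$ with $0\ne f\in\fm$. Let $v$ be its minimizer and $S=\gr_vR$. By Theorem \ref{t-SDC}, the weight valuation $w$ is the minimizer of $o\in(X_0,\Gamma_0+cD_0)$, where $D_0=\dv(\bar f)$. As $D_0$ is Cartier, $(X_0,\Gamma_0)$ is also a klt pair.

\begin{defn}
A $\bC$-linear derivation $V$ of $S$ is \emph{tangent} if $V(S)\subset S_+$ and $V$ preserves the prime ideal of every component of $\Gamma_0$.
\end{defn}

Tangent derivations form an $S$-module. If $V$ is tangent and homogeneous of negative degree, then it is locally nilpotent, and $\exp(V)$ is an automorphism of $(X_0,\Gamma_0)$ fixing $o$. So $w':=w\circ\exp(V)$ has the same volume as $w$, and the same log discrepancy with respect to $(X_0,\Gamma_0)$. If $V\neq0$ then $w'\ne w$, because $w'(p)<w(p)$ for any homogeneous $p$ with $V(p)\ne0$.

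\begin{lem}\label{l-zero}
Let $V$ be a tangent derivation which is homogeneous of negative degree. If $V(\bar f)=0$, then $V=0$.
\end{lem}

\begin{proof}
In this case $\exp(V)$ preserves $\Gamma_0+cD_0$. So $w'$ is a minimizer with the same volume as $w$, and $w'=w$ by uniqueness.
\end{proof}

\begin{prop}\label{p-power}
Assume $c\le1-\frac1d$ for an integer $d\ge2$. Let $\ell\in S_+$ be nonzero and homogeneous. Then there is no tangent derivation $V$, homogeneous of negative degree, such that $V(\bar f)=\ell^d$ and $V(\ell)=0$.
\end{prop}

\begin{proof}
Suppose $V$ exists. Let $-\sigma<0$ be its degree and $\alpha=w(\ell)$, so that $w(\bar f)=d\alpha+\sigma$. Put $A=A_{X_0,\Gamma_0}(w)$ and $w'=w\circ\exp(V)$.

Let $b\geq 0$ be the smallest integer with $\ell^b\in V(S)$. Since $V(S)\subset S_+$, we have $1\le b\le d$. The subspace $V(S)$ is graded and does not contain $\ell^{b-1}$. So there is a linear functional $\phi$ on $S$ which vanishes on $V(S)$ and on every $S_\mu$ with $\mu\neq(b-1)\alpha$, and satisfies $\phi(\ell^{b-1})=1$. Then $\phi\circ\exp(V)=\phi$. Hence $\phi$ kills all $p$ with $w(p)>(b-1)\alpha$, and also all $p$ with $w'(p)>(b-1)\alpha$. Since $\phi$ kills a power of $S_+$, it extends to the local ring at $o$ with the same properties.

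We can therefore apply Lemma \ref{l-midpoint} to $o\in(X_0,\Gamma_0)$ with $g=\ell^{b-1}$ and $\gamma=(b-1)\alpha$. We get valuations $u_m$ with
\begin{equation}\label{e-adjoint}
A_{X_0,\Gamma_0}(u_m)\le2A-(b-1)\big(u_m(\ell)-2\alpha\big).
\end{equation}

Next we estimate $u_m(\ell)$ and $u_m(\bar f)$. Write $u(p)=\liminf_mu_m(p)$, so that $u\ge w+w'$. Choose $y\in S_{b\alpha+\sigma}$ with $V(y)=\ell^b$. Then $\exp(V)(y)=y+\ell^b$ and $\exp(V)(y-\ell^b)=y$. Thus
\[
w(y)=w'(y-\ell^b)=b\alpha+\sigma,\qquad w'(y)=w(y-\ell^b)=b\alpha.
\]
So $u(y)$ and $u(y-\ell^b)$ are both at least $2b\alpha+\sigma$. Taking the difference of the two functions, we obtain
\begin{equation}\label{e-ell}
u(\ell)\ge2\alpha+\frac\sigma b,\qquad u(\ell^{d-b}y)\ge2d\alpha+\frac{d\sigma}b.
\end{equation}
The element $\bar f-\ell^{d-b}y$ lies in $S_{d\alpha+\sigma}$ and is killed by $V$. It is therefore fixed by $\exp(V)$, so $u(\bar f-\ell^{d-b}y)\ge2d\alpha+2\sigma$. Together with \eqref{e-ell}, this gives
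\begin{equation}\label{e-f}
u(\bar f)\ge2w(\bar f)-\sigma\max\Big\{0,\,2-\frac db\Big\}.
\end{equation}
Combining \eqref{e-adjoint}, \eqref{e-ell} and \eqref{e-f}, we get
\[
\limsup_mA_{X_0,\Gamma_0+cD_0}(u_m)\le2A_{X_0,\Gamma_0+cD_0}(w)-\frac\sigma b\Big(b-1-c\max\{0,2b-d\}\Big).
\]
The expression in the large parentheses is nonnegative. This is clear if $2b\le d$. If $2b>d$, it is at least
\[
b-1-\Big(1-\frac1d\Big)(2b-d)=(d-b)\Big(1-\frac2d\Big)\ge0.
\]
Now Lemma \ref{l-midpoint}(3) shows that for $m\gg0$,
\[
A_{X_0,\Gamma_0+cD_0}(u_m)^n\,\vol(u_m)<A_{X_0,\Gamma_0+cD_0}(w)^n\,\vol(w).
\]
This contradicts the fact that $w$ is a minimizer.
\end{proof}

\subsection{Differentiating the coefficients}\label{ss-coefficients}

\begin{defn}
A derivation $\partial\colon R\to R$, not assumed to be $\bC$-linear, is \emph{admissible for $\Gamma$} if $\partial(\bC)\subset\bC$, $\partial(\fm)\subset\fm$, and $\partial$ preserves the prime ideal of every component of $\Gamma$.
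\end{defn}

\begin{lem}\label{l-initial}
Let $\partial$ be admissible for $\Gamma$, and assume $\sigma:=v(f)-v(\partial f)>0$. Then $v(\partial g)\ge v(g)-\sigma$ for all $g\in R$. The induced maps $S_\mu\to S_{\mu-\sigma}$ form a tangent derivation $V$ with $V(\bar f)=\overline{\partial f}$.
\end{lem}

\begin{proof}
Choose $g_1,\dots,g_r\in\fm$ whose initial forms generate the $\bC$-algebra $S$, and let
\[
\rho=\max\{0,\ v(g_1)-v(\partial g_1),\dots,\ v(g_r)-v(\partial g_r)\}.
\]
We claim that $v(\partial g)\ge v(g)-\rho$ for all $g\in R$. By the Leibniz rule and $\partial(\bC)\subset\bC$, this holds when $g$ is a constant times a monomial in the $g_i$. Now let $g\ne0$ be arbitrary. The value semigroup of $v$ is finitely generated, so it has finitely many elements below any bound. By successively subtracting initial terms, we can write $g=p+g'$, where $p$ is a linear combination of monomials in the $g_i$ of value at least $v(g)$, and $v(g')$ is as large as we wish. By Izumi's inequality \cite[Theorem 3.1]{Li18}, we can arrange $g'\in\fm^j$ with $j$ so large that $v(\fm^j)\ge v(g)$. Then $\partial g'\in\fm^j$, and the claim follows.

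Taking $g=f$, we see that $\rho\ge\sigma>0$. So $\partial$ induces a derivation $V$ of $S$ of degree $-\rho$. It is $\bC$-linear since $\rho>0$, and it is nonzero on some $\bar g_i$ by the definition of $\rho$. We have $V(S)\subset S_+$ since $\partial(\fm)\subset\fm$. Finally, $V$ preserves the initial ideals of the components of $\Gamma$, hence also their minimal primes. So $V$ is tangent.

If $\rho>\sigma$, then $V(\bar f)=0$, contradicting Lemma \ref{l-zero}. Thus $\rho=\sigma$.
\end{proof}

\begin{cor}\label{c-value}
Let $\partial$ be admissible for $\Gamma$, with $\partial f=\ell^d$ and $\partial\ell=0$ for some $\ell\in\fm$ and $d\ge2$. If $c\le1-\frac1d$, then $v(f)\le d\,v(\ell)$.
\end{cor}

\begin{proof}
Otherwise Lemma \ref{l-initial} gives a tangent derivation $V$ of negative degree with $V(\bar f)=\bar\ell^{\,d}$ and $V(\bar\ell)=0$. This is impossible by Proposition \ref{p-power}.
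\end{proof}

Admissible derivations arise as follows. Given $x\in(X,\Delta)$ and finitely many elements of $R$, choose a countable algebraically closed field $k_0\subset\bC$ over which $X$, $x$, the components of $\Delta$ and these elements are defined. We call $(t_1,\dots,t_M)\in\bC^M$ \emph{generic} if the $t_j$ are algebraically independent over $k_0$. Generic points are Zariski dense in $\bC^M$. For such a point there are $k_0$-derivations $\partial_j$ of $\bC$ with $\partial_jt_i=\delta_{ij}$. As $R$ is a localization of $R_0\otimes_{k_0}\bC$ for a $k_0$-algebra $R_0$, each $\partial_j$ extends to a derivation of $R$ which kills $R_0$. These derivations, and their $k_0$-linear combinations, are admissible for $\Delta$. If one of them kills a function $h$, then it is also admissible for $\Delta+a\,\dv(h)$ for any $a>0$.

\subsection{General boundaries}

\begin{proof}[Proof of Theorem \ref{t-boundary}]
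Choose a basis of $\Lambda$, and a field $k_0$ over which this basis and the $\ell_i$ are defined. By Bertini's theorem and Theorem \ref{t-family}, there is a dense open set $U\subset\Lambda$ on which $(X,\Delta+c\,\dv(f))$ is klt with constant local volume. Pick $f\in U$ with generic coordinates, and let $v$ be the minimizer of $(X,\Delta+c\,\dv(f))$.

For each $i$, a $k_0$-linear combination $\partial$ of the $\partial_j$ satisfies $\partial f=\ell_i^{d_i}$ and $\partial\ell_i=0$. As $c\le1-\frac1{d_i}$, Corollary \ref{c-value} gives $v(f)\le v(\ell_i^{d_i})$. By integral dependence, $v(\fb)=\min_iv(\ell_i^{d_i})$. So $v(f)=v(\fb)$, and
\[
\hvol(x,X,\Delta+c\,\dv(f))=\big(A_{X,\Delta}(v)-c\,v(\fb)\big)^n\vol(v)\ge\hvol(x,X,\Delta,\fb^c).
\]
By \eqref{e-easy} this is an equality. It then holds on all of $U$, and $v$ is a minimizer of $(X,\Delta,\fb^c)$.

Let $v'$ be any minimizer of $(X,\Delta,\fb^c)$ and $f'\in U$. Since $v'(f')\ge v'(\fb)$ and the two volumes agree, $v'$ is also a minimizer of $(X,\Delta+c\,\dv(f'))$. The remaining assertions now follow from the uniqueness in Theorem \ref{t-SDC}.
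\end{proof}

\begin{proof}[Proof of Corollary \ref{c-cover}]
(1) If $\fb$ vanished along a divisor, it would vanish to order at least $d$. Since $d(1-\frac1k)\ge1$, this contradicts the klt assumption. So $\dv(f)$ is reduced, $Y$ is normal, and
\[
K_Y+\pi^*\Delta=\pi^*\big(K_X+\Delta+(1-\tfrac1k)\dv(f)\big).
\]
Under a crepant Galois cover of klt singularities the volume is multiplied by the degree \cite[Theorem 1.3]{XZ21}, so we conclude by Theorem \ref{t-boundary}.

(2) Let $\Lambda$ be the span of the given monomials. The ideal $\fb$ is integral over the ideal generated by the vertices of $P$, and $(\bA^n,\fb^{1-1/k})$ is klt by \cite{How01}. So Theorem \ref{t-boundary} applies with $d=k$. By uniqueness, the minimizer of $(\bA^n,\fb^{1-1/k})$ is invariant under the torus, hence it is a monomial valuation $v_\xi$. The formula follows from (1).

The minimizer $\tilde v$ of $Y$ is invariant under the Galois group, again by uniqueness. The eigenspaces of this group are $z^iR$ for $0\le i<k$, so
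\[
\tilde v\Big(\sum_{i<k}g_iz^i\Big)=\min_i\Big(\tilde v(g_i)+\frac ik\,\tilde v(f)\Big).
\]
In particular $\vol(\tilde v)=k\cdot\vol(\tilde v|_R)$. Since $\pi$ is crepant, $\tilde v|_R$ is a minimizer of $(\bA^n,(1-\frac1k)\dv(f))$. After scaling it equals $v_\xi$, and $v_\xi(f)=h_P(\xi)$.
\end{proof}

\subsection{General hypersurface sections}
We now take the setting of Theorem \ref{t-section}. Fix a rational number $\lambda\ge1$, and assume that
\[
\Theta_*:=\Theta(x,X,\Delta,\fa^{\lambda+d+1})>0.
\]
Choose an integer $e\ge\lambda+1$, so that $\frac\lambda e\le1-\frac1e$. For forms $F$ and $G$ of degrees $d$ and $e$, put
\[
f=F(\ell_1,\dots,\ell_N),\quad h=G(\ell_1,\dots,\ell_N),\quad H=\dv(f),\quad\Gamma=\Delta+\frac\lambda e\dv(h).
\]
By Bertini's theorem and Theorem \ref{t-family}, there is a dense open set $U$ of pairs $(F,G)$ on which $(X,\Gamma+H)$ is plt and
\[
\Theta_H:=\Theta(x,H,\Gamma|_H)
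\]
is a positive constant. We fix $(F,G)\in U$ whose coefficients, taken together, are generic. For $c\in[0,1)$, let $\Theta(c)=\Theta(x,X,\Gamma+cH)$.

\begin{lem}\label{l-nofixed}
Let $c\in[0,1)$ be rational and $v$ the minimizer of $(X,\Gamma+cH)$. Put $\alpha=v(\fa)$ and $I=\{i\mid v(\ell_i)=\alpha\}$. Then $v(h)=e\alpha$, and the functions $\bar\ell_i$ $(i\in I)$ do not all vanish along a prime divisor of $X_0$.
\end{lem}

\begin{proof}
Differentiation with respect to the coefficient of the $e$-th power of the $i$-th variable in $G$ sends $h$ to $\ell_i^e$, and kills $\ell_i$ and $f$. So it is admissible for $\Delta+cH$. We apply Corollary \ref{c-value} to the function $h$ with coefficient $\frac\lambda e$, and get $v(h)\le e\,v(\ell_i)$ for all $i$. Hence $v(h)=e\alpha$.

It follows that $\bar h$ is a form of degree $e$ in the $\bar\ell_i$ with $i\in I$. If all of these vanished along a prime divisor, that divisor would have coefficient at least $\lambda\ge1$ in $\frac\lambda e\dv(\bar h)\le\Gamma_0$. This is impossible, because $(X_0,\Gamma_0)$ is klt.
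\end{proof}

\begin{prop}\label{p-dichotomy}
For each rational $c\in(0,1)$, we have
\[
\Theta(c)\ge\Theta_*\qquad\text{or}\qquad\Theta(c)\le(1-c)\Theta_H.
\]
Moreover, $\Theta(1-\frac1d)\ge\Theta_*$.
\end{prop}

\begin{proof}
We keep the notation of Lemma \ref{l-nofixed}. If $c\,v(f)\le(d+1)\alpha$, then
\[
A_{X,\Gamma+cH}(v)=A_{X,\Delta}(v)-\lambda\alpha-c\,v(f)\ge A_{X,\Delta}(v)-(\lambda+d+1)\,v(\fa),
\]
so $\Theta(c)\ge\Theta_*$. This applies to $c=1-\frac1d$. Indeed, for $d=1$ we have $c=0$. For $d\ge2$, we differentiate with respect to the coefficients of the pure powers in $F$, and Corollary \ref{c-value} gives $v(f)=d\alpha$.

It remains to treat the case where $c>0$ and
\[
\sigma:=v(f)-d\alpha>\alpha.
\]
For a multi-index $J$ of degree $d$ supported on $I$, let $\partial_J$ be differentiation with respect to the corresponding coefficient of $F$. It is admissible for $\Gamma$, and $\partial_Jf=\ell^J$ has value $d\alpha$. By Lemma \ref{l-initial}, it induces a tangent derivation $V_J$ of $S=\gr_vR$ of degree $-\sigma$, with $V_J(\bar f)=\bar\ell^{\,J}$.

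Let $K$ be a multi-index of degree $d-1$ supported on $I$, and let $i,j\in I$. Writing $\varepsilon_i$ for the $i$-th unit vector, consider
\begin{equation}\label{e-slanted}
W=\bar\ell_j\,V_{K+\varepsilon_i}-\bar\ell_i\,V_{K+\varepsilon_j}.
\end{equation}
This is a tangent derivation of degree $\alpha-\sigma<0$, and $W(\bar f)=0$. By Lemma \ref{l-zero}, $W=0$. Any two multi-indices $J$ are connected by a sequence of moves $K+\varepsilon_i\mapsto K+\varepsilon_j$. Therefore the derivation
\[
T:=\frac{1}{\bar\ell^{\,J}}\,V_J
\]
of the fraction field of $S$ is independent of $J$. It is homogeneous of degree $-v(f)$, and $T(\bar f)=1$.

Let $\fp$ be a height one prime of $S$. By Lemma \ref{l-nofixed}, there is $i\in I$ with $\bar\ell_i\notin\fp$, and we have $\bar\ell_i^{\,d}\,T=V_{d\varepsilon_i}$. So $T(S)\subset S_\fp$. Since $S$ is normal and $\fp$ is arbitrary, $T(S)\subset S$. If $\fp$ is the ideal of a component of $\Gamma_0$, the same identity shows that $T(\fp)\subset\fp$.

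Thus $T$ is a locally nilpotent derivation of $S$ with $T(\bar f)=1$. It follows that $S$ is the polynomial ring $S'[\bar f]$ over $S'=\ker T$, and that every $T$-stable ideal is extended from $S'$. In other words, for $H_0=\dv(\bar f)\cong\Spec\,S'$ we have
\[
(X_0,\Gamma_0+cH_0)\cong(H_0,\Gamma_0|_{H_0})\times(\bA^1,c\{0\}).
\]
In particular $(H_0,\Gamma_0|_{H_0})$ is klt. By Theorems \ref{t-SDC} and \ref{t-LZ},
\[
\Theta(c)=\Theta(o,X_0,\Gamma_0+cH_0)=(1-c)\,\Theta(o,H_0,\Gamma_0|_{H_0}).
\]
Finally, we restrict the family in Remark \ref{r-family} to the relative Cartier divisor extending $H$. By adjunction, we get a $\bQ$-Gorenstein flat family of klt singularities with general fiber $(H,\Gamma|_H)$ and special fiber $(H_0,\Gamma_0|_{H_0})$. So $\Theta(o,H_0,\Gamma_0|_{H_0})\le\Theta_H$ by Theorem \ref{t-family}, and the second alternative holds.
\end{proof}

\begin{lem}\label{l-continuity}
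The function $\Theta(c)$ is continuous on $[0,1)$, and tends to $0$ as $c\to1$.
\end{lem}

\begin{proof}
The function $\Theta(c)^{1/n}$ is an infimum of decreasing affine functions of $c$. So it is concave and nonincreasing on $[0,1)$, which implies that it is continuous there.

Take a log resolution of $(X,\Gamma+H,\fm)$, and a component $E$ of the fiber over $x$ which meets the strict transform $\widetilde H$ of $H$. For $s>0$, let $u_s$ be the monomial valuation at a generic point of $\widetilde H\cap E$ with weights $(s,1)$. Then $A_{X,\Gamma+H}(u_s)=A_{X,\Gamma+H}(E)$ does not depend on $s$. Since $u_s(f)\ge s$ and $u_s(\fm)\ge1$, the ideal $\fa_m(u_s)$ contains $(f^{\lceil m/s\rceil})+\fm^m$. The colength of the latter is at most $\lceil m/s\rceil\dim_\bC R/((f)+\fm^m)$, so $\vol(u_s)\le n\,\mult_x(H)/s$. Therefore
\[
\limsup_{c\to1}\,n^n\Theta(c)\le A_{X,\Gamma+H}(E)^n\cdot\frac{n\,\mult_x(H)}s,
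\]
and we let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-section}]
We start with the lower bound in \eqref{e-twisted}. We may assume $\Theta_*>0$, and use the notation above. Suppose $\Theta_H<d\,\Theta_*$. We have $\Theta(1-\frac1d)\ge\Theta_*$, so by Lemma \ref{l-continuity} there is a rational number $c\in(1-\frac1d,1)$ with
\[
\frac{\Theta_H}d<\Theta(c)<\Theta_*.
\]
Since $1-c<\frac1d$, this contradicts both alternatives of Proposition \ref{p-dichotomy}. Hence $\Theta_H\ge d\,\Theta_*$. For every $(F,G)\in U$, the inequality \eqref{e-easy} on $H$ now gives
\[
\Theta(x,H,\Delta|_H,\fa^\lambda)\ge\Theta_H\ge d\,\Theta_*.
\]
The projection of $U$ to the space of forms $F$ is dense and open, so this holds for general $F$. The lower bound in \eqref{e-main} follows by taking $\lambda=1$, because $\Theta(x,H,\Delta|_H)\ge\Theta(x,H,\Delta|_H,\fa)$.

We prove the upper bounds for any rational $\lambda\ge0$. Fix a general $F$. We may assume $(H,\Delta|_H,\fa^\lambda)$ is klt. If $\lambda=0$, put $\Gamma=\Delta$. Otherwise put $\Gamma=\Delta+\frac\lambda e\dv(h)$, where $h$ is a general form of degree $e\geq \lambda+1$ in the $\ell_i$. As $\fa^e$ is integral over $(\ell_1^e,\dots,\ell_N^e)$, Theorem \ref{t-boundary} applied on $H$ gives $\Theta(x,H,\Delta|_H,\fa^\lambda)=\Theta(x,H,\Gamma|_H)$. By inversion of adjunction $(X,\Gamma+H)$ is plt. Then Theorem \ref{t-LZ} with $c=1-\frac1d$ gives
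\[
\Theta(x,H,\Gamma|_H)\le d\cdot\Theta\big(x,X,\Gamma+(1-\tfrac1d)H\big)\le d\cdot\Theta(x,X,\Delta,\fa^{\lambda+d-1}).
\]
The last inequality holds since $f\in\fa^d$ and $h\in\fa^e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-ci}]
Let $Y_0=X$, and let $Y_j\subset Y_{j-1}$ be cut out by the $j$-th form. Put $\lambda_j=1+\sum_{i>j}(d_i+1)$, so $\lambda_0=\mu$ and $\lambda_q=1$. Since $\tau\,v(\fa)\le A_{X,\Delta}(v)$ for all $v$, we have
\[
\Theta(x,X,\Delta,\fa^{\mu})\ge\Big(1-\frac\mu\tau\Big)^n\Theta(x,X,\Delta)>0.
\]
Choose the forms one after another to be general. By \eqref{e-twisted} and induction on $j$,
\[
\Theta(x,Y_j,\Delta|_{Y_j},\fa^{\lambda_j})\ge d_j\cdot\Theta(x,Y_{j-1},\Delta|_{Y_{j-1}},\fa^{\lambda_{j-1}})>0.
\]
Here the positivity at each step supplies the klt hypothesis for the next one. This proves the inequality for a Zariski dense set of $q$-tuples of forms, and hence for a general $q$-tuple by Theorem \ref{t-family}.
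\end{proof}

\section{Discussions}

We end by looking at the constants in our results. The one in Theorem \ref{t-boundary} is optimal.

\begin{expl}\label{x-sharp}
Let $X=\bA^n$ with $n>d$, let $f$ be a general form of degree $d$, and let $c\in(0,1)$. Then $\hvol(0,\bA^n,\fm^{cd})=(n-cd)^n$. Indeed, the order of vanishing at $0$ gives this value, and the opposite inequality follows from $n\,v(\fm)\le A_{\bA^n}(v)$ and $\hvol(0,\bA^n)=n^n$.

On the blow up of the origin, let $u_s$ be the monomial valuation with weight $1$ on the exceptional divisor and weight $s$ on the strict transform of $\dv(f)$. Its graded ring is $(\bC[x_1,\dots,x_n]/(f))[y]$, with $y$ of degree $d+s$. So its normalized volume with respect to $(\bA^n,c\,\dv(f))$ is
\[
\big(n-cd+(1-c)s\big)^n\cdot\frac{d}{d+s}.
\]
The logarithmic derivative at $s=0$ is $\frac{n(1-c)}{n-cd}-\frac1d$. If $c>1-\frac1d$, this is negative for $n\gg0$, and then
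\[
\hvol(0,\bA^n,c\,\dv(f))<\hvol(0,\bA^n,\fm^{cd}).
\]
\end{expl}

Next we consider the two exponents in \eqref{e-main}.

\begin{expl}\label{x-exponent}
Take $X=\bA^n$ with $n>d$, and $\fa=\fm$. The order of vanishing at $0$ gives $\hvol(0,H)\le d(n-d)^{n-1}$. By Corollary \ref{c-cover}(1), equality holds for $H=(x_n^d=f(x_1,\dots,x_{n-1}))$ with $f$ general and $d\geq 2$. So it holds for general $H$ by Theorem \ref{t-family}, and it is clear for $d=1$. As $n\to\infty$, we get $\Theta(0,H)\to d\exp(1-d)$, while $\Theta(0,\bA^n,\fm^\mu)\to\exp(-\mu)$. Thus the exponent $d-1$ in the upper bound cannot be increased.

Now take $X=\bA^{d+1}$, $\fa=\fm$ and $\Delta_\epsilon=\frac{1-\epsilon}2Q$, where $Q$ is the cone over a smooth quadric. Then $(X,\Delta_\epsilon,\fm^d)$ is klt for $0<\epsilon<1$, and $\hvol(0,H,\Delta_\epsilon|_H)\le d\,\epsilon^d$. On the other hand, for any $\mu<d$ we have
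\[
\Theta(0,X,\Delta_\epsilon,\fm^\mu)\ge\Theta(0,X,\tfrac12Q,\fm^\mu)>0.
\]
Letting $\epsilon\to0$, we see that the exponent $d+2$ in the lower bound cannot be replaced by any number smaller than $d$.
\end{expl}

This leaves the following question, which our method does not answer.

\begin{que}
In Theorem \ref{t-section}, is it true that $\Theta(x,H,\Delta|_H)\ge d\cdot\Theta(x,X,\Delta,\fa^d)$?
\end{que}

In our proof, one of the two extra units is used in Lemma \ref{l-nofixed} to remove the poles of $T$, and the other one is the degree of the coefficients in \eqref{e-slanted}.

\end{document}
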